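# A short proof of supercritical norm inflation for the Euler and Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Luo proved norm inflation in $H^s(\mathbb R^3)$, from smooth compactly supported data, for the Euler equations when $0<s<5/2$ and for the Navier–Stokes equations when $0<s<1/2$. We give one short proof of both statements. It uses a long straight vortex column, the Riemann–Lebesgue lemma, a single $H^3$ energy estimate, and scaling. The only result quoted about the equations is classical local existence.

## 1. Introduction

For $\nu\ge0$, consider on $\mathbb R^3$ the system
$$
\partial_tu+u\cdot\nabla u+\nabla q=\nu\Delta u,\qquad \operatorname{div}u=0. \tag{$\mathrm E_\nu$}
$$
We call a solution *smooth* on a time interval $I$ if $u,\nabla q\in C^\infty(I;H^m)$ for every $m$. In particular, $u\in C^\infty(I\times\mathbb R^3)$.

**Theorem 1** (Luo [12, Theorems 1.1 and 1.3]). *Suppose that $\nu=0$ and $0<s<\frac52$, or that $\nu=1$ and $0<s<\frac12$. For every $\varepsilon>0$ there are a divergence-free $u_0\in C_c^\infty(\mathbb R^3)$ and a time $0<t^*\le\varepsilon$ such that the solution of $(\mathrm E_\nu)$ with datum $u_0$ is smooth on $[0,t^*]$ and*
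$$
\|u_0\|_{H^s}\le\varepsilon,\qquad \|u(t^*)\|_{\dot H^s}\ge\varepsilon^{-1}.
$$

### Previous work

Bourgain and Li [2] proved strong ill-posedness of the Euler equations at the critical exponent $s=5/2$. Luo's proof of Theorem 1 uses a thin axisymmetric vortex ring whose meridional flow mixes the swirl. To my knowledge it is the simplest proof available so far. The same ring construction underlies Luo's extension to Besov spaces [13], the hypodissipative result of Tang and Xiong [15], and the swirl inflation of Barker and Hu [1].

Other constructions address different or stronger conclusions. Jeong, Martínez-Zoroa and Ożański [10] prove instantaneous loss of Sobolev regularity of the Euler vorticity. Chen and Xie [4] prove Navier–Stokes norm inflation in $L^p$, $2<p<3$, by expanding a ring near Hill's vortex. Feng, Wang and Wu [9] take the Euler case of Theorem 1 as an input and transfer it to dissipative equations by scaling.

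### What is new

The contribution is the proof. We reduce both cases to one qualitative statement at unit scale, and prove it with a straight column of width about $1$ and length about $1/\delta$.

The key observation is that the column solves the equation up to an error of size $\delta$ on a set of volume $O(1/\delta)$. The error is therefore $O(\delta^{1/2})$ in $H^3$. The column itself is large in $H^3$, but it enters the energy estimate only through its $W^{4,\infty}$ norm, which is bounded independently of $\delta$. So the most basic stability estimate suffices, and no rate of growth is needed.

| Step | Proof in [12] | Proof here |
|---|---|---|
| Geometry | Thin torus, with curvature errors | Straight column |
| Parameters | Amplitude, two radii and time, coupled by $s$-dependent powers | Chosen one after another, each just large or small enough |
| Growth | Quantitative $\dot H^1$ lower bound, matching upper bounds, interpolation in two cases | Riemann–Lebesgue lemma |
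| Stability | Lipschitz bootstrap, Kato–Ponce $W^{k,p}$ bounds, induction on $k$ with a loss at each step | One $H^3$ estimate, by the Leibniz rule |
| Viscosity | Argument rerun with new exponents | Covered by the same estimate |

Sections 2 and 3 contain the whole proof. Section 4, which is not needed for Theorem 1, shows that the same solutions handle every integrability exponent. Unlike Luo's data, ours are not axisymmetric; symmetry is not part of the theorem.

### Sources of the ideas

The growth mechanism is the one in [12]: a planar radial vortex mixes the third velocity component. Such two-and-a-half-dimensional flows are classical [8, 14], and differential rotation was used for ill-posedness in [7]. Flows varying slowly in one direction were used by Chemin and Gallagher [3] to construct large global Navier–Stokes solutions. Rescaling a solution with small viscosity parallels the small-dispersion argument of Christ, Colliander and Tao [6], and appears for fluids in [4, 9]. The stability estimate is of a standard type (compare [5]), and we prove it in full.

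### The one quoted result

**Local existence** ([11]; [14, Chapter 3]). *Let $\nu\ge0$, and let the datum be divergence-free and in $C_c^\infty(\mathbb R^3)$. Then $(\mathrm E_\nu)$ has a unique smooth solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, its $H^3$ norm is unbounded on that interval.*

We define the $H^s$ and $\dot H^s$ norms using the unitary Fourier transform and the weights $(1+|\xi|^2)^{s/2}$ and $|\xi|^s$. Thus $\|f\|_{H^3}^2=\sum_{|\alpha|\le3}c_\alpha\|\partial^\alpha f\|_{L^2}^2$ with constants $c_\alpha>0$.

## 2. Reduction by scaling

It is enough to make the norm grow by a large factor. The datum may be large, the time long and the viscosity tiny.

**Proposition 2.** *Let $0<s\le3$ and $M>0$. There are $T,\delta>0$ and a nonzero divergence-free $v_0\in C_c^\infty(\mathbb R^3)$ such that, for every $\kappa\in[0,\delta]$, the solution $v$ of $(\mathrm E_\kappa)$ with datum $v_0$ is smooth on $[0,T]$ and*
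$$
\|v(T)\|_{\dot H^s}\ge M\|v_0\|_{H^3}.
$$

**Proof of Theorem 1.** Apply Proposition 2 with $M=\varepsilon^{-2}$, and put $a=\varepsilon/\|v_0\|_{H^3}$. For $\lambda\ge1$ set
$$
A=a\lambda^{3/2-s},\qquad
t^*=\frac{T}{A\lambda}=\frac Ta\,\lambda^{s-5/2},\qquad
\kappa=\frac{\nu\lambda}{A}=\frac\nu a\,\lambda^{s-1/2}.
$$
In both cases of the theorem, we can fix $\lambda$ so large that $t^*\le\varepsilon$ and $\kappa\le\delta$. Let $v$ be the solution with viscosity $\kappa$ given by the proposition. Then
$$
u(t,x)=A\,v(A\lambda t,\lambda x)
$$
is a smooth solution on $[0,t^*]$ with viscosity $\kappa A/\lambda=\nu$. Its datum $u_0$ is divergence-free and lies in $C_c^\infty$. Since $\lambda\ge1$ and $A\lambda^{s-3/2}=a$,
$$
\|u_0\|_{H^s}\le a\|v_0\|_{H^s}\le\varepsilon,\qquad
\|u(t^*)\|_{\dot H^s}=a\|v(T)\|_{\dot H^s}\ge M\varepsilon=\varepsilon^{-1}.\qquad\square
$$

## 3. Proof of Proposition 2

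Write $x=(y,z)\in\mathbb R^2\times\mathbb R$, let $(r,\theta)$ be polar coordinates for $y$, and put $y^\perp=(-y_2,y_1,0)$. Then
$$
y^\perp\cdot\nabla=\partial_\theta,\qquad \operatorname{div}(fy^\perp)=\partial_\theta f,\qquad \partial_\theta y^\perp=-(y,0).
$$
Let $\hat f(\eta,z)$ denote the Fourier transform in $y$ alone, and put
$$
[f]_s=\big\||\eta|^s\hat f\big\|_{L^2(d\eta\,dz)}\le\|f\|_{\dot H^s}.
$$
For $0<\delta\le1$ write $f^\delta(y,z)=f(y,\delta z)$. A change of variables gives
$$
[f^\delta]_s=\delta^{-1/2}[f]_s,\qquad
\|f^\delta\|_{H^3}\le\delta^{-1/2}\|f\|_{H^3},\qquad
\|f^\delta\|_{W^{4,\infty}}\le\|f\|_{W^{4,\infty}}. \tag{1}
$$

### Step 1. A vortex mixes the vertical velocity

Fix real functions $g(r,z)$ and $\Omega(r,z)$ in $C_c^\infty((0,\infty)\times\mathbb R)$, with $g\not\equiv0$ and $\Omega=r$ on the support of $g$. Define
$$
h=g\cos(\theta-tr),\qquad V=\Omega\,y^\perp+h\,e_3,\qquad P=-\int_r^\infty\rho\,\Omega(\rho,z)^2\,d\rho .
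$$
Near the axis, $h$ and $V$ vanish and $P$ depends only on $z$. So all three are smooth in $(t,x)$, and they are supported in a fixed ball in $x$. Since $\partial_th+\Omega\partial_\theta h=0$ and $\nabla_yP=\Omega^2y$, we have
$$
\partial_tV+\Omega\,\partial_\theta V+(\nabla_yP,0)=0. \tag{2}
$$

Integrating first in $\theta$ shows that $b=\|h(t)\|_{L^2}>0$ does not depend on $t$. On the other hand,
$$
\hat h(t,\eta,z)=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\infty e^{-i\eta\cdot y}\,g(r,z)\cos(\theta-tr)\,r\,dr\,d\theta
$$
tends to $0$ pointwise as $t\to\infty$, by the Riemann–Lebesgue lemma in $r$. It is also uniformly bounded, and it vanishes for $z$ outside a fixed interval. By dominated convergence,
$$
\lim_{t\to\infty}\iint_{|\eta|\le K}|\hat h(t,\eta,z)|^2\,d\eta\,dz=0\qquad\text{for every }K>0. \tag{3}
$$
Plancherel's theorem now gives $\liminf_{t\to\infty}[h(t)]_s\ge K^sb$ for every $K$. As $s>0$,
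$$
[h(t)]_s\to\infty\qquad\text{as }t\to\infty. \tag{4}
$$

### Step 2. A long column is almost a solution

Let $T>0$ be arbitrary, and let $0<\delta\le1$ and $0\le\kappa\le\delta$. In Steps 2 and 3, constants depend only on $g$, $\Omega$ and $T$. Define
$$
B=-\partial_zg\,\sin(\theta-tr)\,y^\perp,\qquad W=V+\delta B,\qquad U=W^\delta .
$$
The field $U$ is smooth and compactly supported in $x$, and its third component is $h^\delta$. It is divergence-free, because
$$
\operatorname{div}U=\delta\,\big(\partial_zh-\partial_zg\cos(\theta-tr)\big)^\delta=0 .
$$
For any $f$, the chain rule gives $U\cdot\nabla (f^\delta)=\big(\Omega\partial_\theta f+\delta(B+he_3)\cdot\nabla f\big)^\delta$. Together with (2), this yields
$$
\partial_tU+U\cdot\nabla U+\nabla (P^\delta)-\kappa\Delta U=F^\delta,
$$
where
$$
F=\delta\Big(\partial_tB+\Omega\partial_\theta B+(B+he_3)\cdot\nabla W+\partial_zP\,e_3\Big)-\kappa\big(\Delta_y+\delta^2\partial_z^2\big)W .
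$$
The functions $\Omega,h,V,B,P$ are smooth, supported in a fixed ball, and independent of $\delta$ and $\kappa$. Hence $\|F\|_{H^3}\le C\delta$ and $\|W\|_{W^{4,\infty}}\le C$ on $[0,T]$. By (1),
$$
\|F^\delta\|_{H^3}\le C\delta^{1/2},\qquad \|U\|_{W^{4,\infty}}\le C\qquad\text{on }[0,T]. \tag{5}
$$

### Step 3. The energy estimate

Let $v_0=U(0)$. This field is nonzero, divergence-free, in $C_c^\infty$, and independent of $\kappa$. Let $(v,q)$ be the maximal smooth solution of $(\mathrm E_\kappa)$ with datum $v_0$. On $I=[0,T]\cap[0,T_{\max})$, the difference $w=v-U$ is divergence-free and satisfies
$$
\partial_tw+(U+w)\cdot\nabla w+w\cdot\nabla U+\nabla(q-P^\delta)=\kappa\Delta w-F^\delta,\qquad w(0)=0.
$$
Apply $\partial^\alpha$ with $|\alpha|\le3$, and take the $L^2$ inner product with $\partial^\alpha w$. The pressure and the term $(U+w)\cdot\nabla\partial^\alpha w$ contribute zero. The viscous term contributes $-\kappa\|\nabla\partial^\alpha w\|_{L^2}^2\le0$. Apart from $\partial^\alpha (F^\delta)$, the Leibniz rule leaves two kinds of terms.

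* Products with at most four derivatives on $U$ and at most three on $w$. By (5), their $L^2$ norms are at most $C\|w\|_{H^3}$.
* Products of two derivatives of $w$, of orders $i,j\ge1$ with $i+j\le4$. Their $L^2$ norms are at most $C\|w\|_{H^3}^2$. Indeed, if $i=1$ or $j=1$, use $H^2\subset L^\infty$. Otherwise $i=j=2$, and we use $H^1\subset L^4$.

Thus $E=\|w\|_{H^3}^2$ satisfies
$$
E'\le C\big(E+E^{3/2}+\delta^{1/2}E^{1/2}\big),\qquad E(0)=0.
$$
As long as $E\le1$, this gives $E'\le C_1(E+\delta)$, and hence $E\le\delta e^{C_1T}$. If $\delta<e^{-C_1T}$, then $E$ never reaches $1$ on $I$. So $v=U+w$ is bounded in $H^3$ on $I$, which forces $T_{\max}>T$. We have proved that, for each $T>0$, all sufficiently small $\delta>0$ and all $\kappa\in[0,\delta]$,
$$
v\text{ is smooth on }[0,T]\qquad\text{and}\qquad\|v(T)-U(T)\|_{H^3}\le1. \tag{6}
$$

### Step 4. Conclusion

Let $L=\|V(0)\|_{H^3}+\|B(0)\|_{H^3}$, which depends only on $g$ and $\Omega$. By (1), $\|v_0\|_{H^3}\le\delta^{-1/2}L$.

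First use (4) to choose $T>0$ with $[h(T)]_s\ge ML+1$. Then choose $\delta\le 1$ so that (6) holds. Since the third component of $U$ is $h^\delta$,
$$
\|v(T)\|_{\dot H^s}\ \ge\ [h^\delta(T)]_s-1\ \ge\ \delta^{-1/2}(ML+1)-1\ \ge\ M\|v_0\|_{H^3}.
$$
This proves Proposition 2, and with it Theorem 1. $\square$

## 4. Supplement: other integrability exponents

Let $\Delta_j$, $j\in\mathbb Z$, be the usual Littlewood–Paley projections to $2^{j-1}\le|\xi|\le2^{j+1}$. For $s>0$ put
$$
\|f\|_{\dot B^s_{p,\infty}}=\sup_j2^{js}\|\Delta_jf\|_{L^p},\qquad
\|f\|_{B^s_{p,1}}=\|f\|_{L^p}+\sum_j2^{js}\|\Delta_jf\|_{L^p}.
$$

**Theorem 3.** *Let $1\le p\le\infty$. Suppose that $\nu=0$ and $0<s<\frac3p+1$, or that $\nu=1$ and $0<s<\frac3p-1$. Then the conclusion of Theorem 1 holds with*
$$
\|u_0\|_{B^s_{p,1}}\le\varepsilon,\qquad\|u(t^*)\|_{\dot B^s_{p,\infty}}\ge\varepsilon^{-1}.
$$

By the standard embeddings, this gives norm inflation in $W^{s,p}$ in the same ranges. The viscous case is due to Luo [13]. An inviscid extension to $W^{s,p}$ was suggested, without proof, in [12, §1.5].

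**Proof.** We use the solutions of Section 3. Implicit constants below are independent of $K$, $T$, $\delta$ and $\kappa$. Since $0<s<4$,
$$
\|v_0\|_{B^s_{p,1}}\lesssim\|v_0\|_{W^{4,p}}\lesssim\delta^{-1/p}.
$$
Fix a radial $\chi\in C_c^\infty(\mathbb R^2;[0,1])$ equal to $1$ on the unit disc. For $K\ge1$, let $Q$ be the Fourier multiplier with symbol $1-\chi(\eta/K)$. By Young's inequality in $y$, it is bounded on $L^p(\mathbb R^3)$ uniformly in $K$. Also $Q\Delta_j=0$ when $2^{j+1}\le K$. Summing over the remaining $j$ gives
$$
\|Qf\|_{L^p}\lesssim K^{-s}\|f\|_{\dot B^s_{p,\infty}}\qquad\text{for }f\in L^2 .
$$

Given $K$, use (3) to choose $T>0$ with $\langle Qh(T),h(T)\rangle_{L^2}\ge\frac34b^2$. The operator $Q$ commutes with $f\mapsto f^\delta$ and has norm at most $1$ on $L^2$. So (6) gives, for small $\delta$ and all $\kappa\in[0,\delta]$,
$$
\langle Qv_3(T),h^\delta(T)\rangle_{L^2}\ge\tfrac34b^2\delta^{-1}-b\,\delta^{-1/2}\ge\tfrac12b^2\delta^{-1}.
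$$
Since $|h|\le|g|$, we have $\|h^\delta(T)\|_{L^{p'}}\lesssim\delta^{-1/p'}$, where $p'$ is the conjugate exponent. Hölder's inequality then yields $\|Qv_3(T)\|_{L^p}\gtrsim\delta^{-1/p}$. Therefore
$$
\|v(T)\|_{\dot B^s_{p,\infty}}\gtrsim K^s\|v_0\|_{B^s_{p,1}} .
$$

Choose $K$ so large that the ratio of these two norms is at least $\varepsilon^{-2}$. Rescale as in Section 2, with $a=\varepsilon/\|v_0\|_{B^s_{p,1}}$, $A=a\lambda^{3/p-s}$, and $\lambda$ a large power of $2$. The final norm is multiplied by $a$, and the initial norm by at most $a$. Finally,
$$
t^*=\frac Ta\,\lambda^{s-1-3/p}\le\varepsilon,\qquad \kappa=\frac\nu a\,\lambda^{s+1-3/p}\le\delta
$$
for large $\lambda$, by the assumptions on $s$. $\square$
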